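\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rz}{\trianglelefteq}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\mt}{\mathtt}
\newcommand{\mi}{\mathit}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\Step}{\mathrm{Step}}

\newenvironment{proof}{{\em Proof. }}{\hfill$\square$\medskip}

\newcounter{counter}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[counter]{Definition}
  \newtheorem{lem}[counter]{Lemma}
  \newtheorem{thm}[counter]{Theorem}
}

\begin{document}

\begin{frontmatter}

\title{Optimal Bounds on Reductions in Inductive Data Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
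  Blanqui, Jouannaud and Okada (``Inductive Data Type Systems'', TCS
  272, 2002) proved that the simply-typed $\lambda$-calculus remains
  strongly normalizing when it is extended by rules following their
  ``General Schema'' over strictly positive inductive types. Their
  theorem does not say how long a reduction can be. The purpose of this
  paper is to give the optimal bound. It holds for every finite system
  over positive inductive types, strictly positive or not, together
  with recursors for these types, and for all reductions from terms of
  all types. The bound is a level of the fast-growing hierarchy
  determined by three data: the nesting level of the inductive types,
  the order of the function symbols, and the presence of lexicographic
  comparisons. For every value of these data, orthogonal systems over
  strictly positive types show that it cannot be lowered.
\end{abstract}

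\end{frontmatter}


\section{Introduction}

This work is concerned with the cost of computing in languages that
combine a typed $\lambda$-calculus with user-defined rewrite rules. A
termination criterion guarantees that all reductions are finite. We ask
how long they can be when the criterion is the General Schema.

The General Schema was introduced by Jouannaud and Okada \cite{JO} as a
generalization of primitive recursion of higher type. Blanqui, Jouannaud
and Okada \cite{BJO} recast it in terms of a computable closure,
extended it to strictly positive inductive types, and proved that it
ensures strong normalization in the presence of $\beta\eta$-reduction.
They conjectured that strictness could be dropped. Positive types have
since been treated with the computability closure \cite{B16}, the
computability path ordering \cite{CPO} and sized types \cite{B18}, while
the termination of their recursors goes back to Mendler \cite{Mendler}.
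All these theorems are qualitative.

In first-order rewriting, the corresponding quantitative questions have
classical answers. Hofbauer \cite{Hofbauer} showed that the multiset
path ordering implies primitive recursive derivation lengths, and
Weiermann \cite{W95} that the lexicographic path ordering implies
multiply recursive ones. Buchholz \cite{Bu95} recovered both results by
a proof-theoretic analysis. For $\lambda$-terms, sharp bounds are known
for particular calculi, notably the pure simply-typed calculus
\cite{Beckmann} and G\"odel's system T with its fragments \cite{WW}.
Howard \cite{Howard} related recursion on Brouwer's ordinals to
Bachmann's ordinal. Interpretations yield bounds for individual
higher-order systems \cite{KV}. The General Schema, however, admits
arbitrary signatures, non-linear and overlapping left-hand sides, and
nested recursive calls, none of which is accounted for by the analysis
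of a fixed calculus.

We associate with a finite signature a {\em rank} $(\nu,m)$. The number
$\nu$ measures the nesting of the inductive types: it is $0$ for natural
numbers and lists, $1$ for Brouwer's ordinals, $2$ for trees branching
over Brouwer's ordinals, and so on. The number $m\ge1$ is the order of
the function symbols, counted with respect to the types of level $\nu$
only. We prove that reductions from a term of large enough size $n$ have
length at most $F_\alpha(n)$, where $F$ is the fast-growing hierarchy
and $\alpha$ depends only on the system and satisfies
\begin{center}
$\alpha<\tau(\nu,m)$ in general,\qquad
$\alpha<\tau(\nu,m-1)$ if all statuses are multiset.
\end{center}
Conversely, every $F_\alpha$ in these ranges is reached by a system of
the corresponding class. The first values of $\tau(\nu,i)$ are:
\begin{center}
\begin{tabular}{c|ccc}
 & $i=0$ & $i=1$ & $i=2$\\\hline
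$\nu=0$ & $\w$ & $\w^\w$ & $\w^{\w^\w}$\\
$\nu=1$ & $\vt_1(\W_1\w)$ & $\vt_1(\W_1^\w)$ & $\vt_1(\W_1^{\W_1^\w})$\\
$\nu=2$ & $\vt_1\vt_2(\W_2\w)$ & $\vt_1\vt_2(\W_2^\w)$
        & $\vt_1\vt_2(\W_2^{\W_2^\w})$
\end{tabular}
\end{center}
The first row begins with the primitive recursive and the multiply
recursive bounds. The second begins with $\varphi_\w(0)$ and the small
Veblen ordinal; ordinals of this row are known from weak theories of
inductive definitions and of sets \cite{JS,RS,Rathjen}. Neither the
types occurring in the initial term nor those occurring inside the
right-hand sides affect $\tau$. Nor does it matter whether the types are
strictly positive.

The proof does not use the normalization theorem of \cite{BJO}. We
replace the computability predicate by infinite derivations of
computability, whose ordinal height can be measured and then reduced to
a number. The tools come from proof theory: Tait's reduction of infinite
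terms \cite{Tait}, Buchholz's $\W$-rule \cite{Bu87}, applied to typed
calculi by Aehlig \cite{Aehlig}, controlled derivations \cite{Bu92,EW},
and the function $\vt$ of Rathjen and Weiermann \cite{RW}. The lower
bounds turn well-ordering proofs in the style of \cite{Gentzen,RW} into
rewrite rules. The work lies in adapting these tools to the schema
without losing a single exponential in either direction.

The language, the schema and the ordinals are defined in
Section~\ref{sec-language}. The upper bound is proved in
Section~\ref{sec-upper}. Section~\ref{sec-lower} gives examples and
proves optimality. We conclude in Section~\ref{sec-conclusion}.


\section{Inductive Data Type Systems}
\label{sec-language}

We first recall the language of \cite{BJO} and define its rank. We then
give the admissible rules, and the scale on which their reductions will
be measured.

\subsection{The language}

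Types are built with $\ra$ from a non-empty set of inductive types, or
{\em sorts}. Every type has the form $\vec\sigma\ra s$ with $s$ a sort,
and the $\sigma_i$ are its {\em argument types}. Each function symbol
has a type and an arity. Each sort $s$ has a set of {\em constructors},
which are function symbols of some arity $n$ and of type
$\sigma_1\ra\ldots\ra\sigma_n\ra s$.

\begin{defn}[Levels]
  Let $\ell$ map sorts to natural numbers. A type $\vec\sigma\ra s$ is
  {\em $k$-positive} if $\ell(s)\le k$ and every $\sigma_i$ is
  $k$-negative. It is {\em $k$-negative} if $\ell(s)<k$ and every
  $\sigma_i$ is $k$-positive. We call $\ell$ a {\em level function} if,
  for every sort $s$, the argument types of the constructors of $s$ are
  $\ell(s)$-positive.
\end{defn}

{\bf Assumption 1:} There are finitely many sorts and symbols, and there
is a level function. We denote by $\ell$ the least one.

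\medskip
The second condition is the usual positivity condition: the sorts
mutually inductive with $s$ occur only positively in the arguments of
the constructors of $s$. Indeed, under that condition the height of a
sort in the dependency ordering is a level function. Conversely,
mutually inductive sorts have equal levels. A least level function
exists since level functions are closed under pointwise minimum.

A sort, or a term of that sort, is {\em basic} if the sort has level
$0$. This means that no constructor of the sort, or of a sort on which
it depends, has a functional argument. By minimality of $\ell$, there is
a basic sort.

\begin{defn}[Rank]
  The level $\ell(\sigma)$ of a type is the greatest level of a sort
  occurring in it. The {\em order} of $\sigma=\vec\sigma\ra s$ is
  \[ o(\sigma)=1+\max\{o(\sigma_i)\mid\ell(\sigma_i)=\ell(\sigma)\},
     \qquad\max\emptyset=0, \]
  and its {\em rank} is $(\ell(\sigma),o(\sigma))$. Ranks are compared
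  lexicographically. Let $\cS$ be the least set which contains the sorts
  and the argument types of the types of the symbols, and is closed
  under taking argument types. The {\em rank} $(\nu,m)$ of the signature
  is the greatest rank of a type in $\cS$.
\end{defn}

The argument types of $\sigma$ have smaller rank than $\sigma$. A type
of level less than $k$ is both $k$-positive and $k$-negative. A type of
rank $(k,1)$ has argument types of level less than $k$, and is therefore
$k$-positive.

Terms are the well-typed expressions $x$, $\lambda x.u$, $(u~v)$ and
$f(u_1,\ldots,u_n)$, where $n$ is the arity of $f$. They are taken
modulo $\alpha$-conversion, and bound variables are kept distinct from
free ones. A rule $f(\vec l)\ra r$ is a pair of terms of the same type
with $FV(r)\subseteq FV(\vec l)$. Matching is syntactic, and $f$ may be
a constructor. Given a set $R$ of rules, $\ra$ stands for
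$\ra_R\cup\ra_{\beta\eta}$.

\begin{defn}[Derivational complexity]
  Let $|u|$ be the number of nodes of $u$. The {\em weight} of $u$ is
  $|u|$ plus the sizes of the types of its variable occurrences, binders
  included. We write $\dc_R(n)$ for the supremum of the lengths of the
  reductions from terms of weight at most $n$. We also put
  \[ \|u\|=\sup\{i+|u'| \mid u\ra^i u'\}\in\mathbb{N}\cup\{\infty\}. \]
\end{defn}

If $\|u\|$ is finite, it decreases strictly when $u$ is replaced by a
one-step reduct or by a strict subterm. We write $\dn u$ for $(z~u)$,
where $z$ is a variable chosen, once for each type, so that this term is
basic. Then $\|\dn u\|=\|u\|+2$. Finally, the {\em components} of $u$
are the terms $w_i$ such that $u\ra^*C(\vec w)$ for some constructor
$C$.

\subsection{The General Schema}

We assume given a quasi-ordering $\ge_{\mathcal F}$ on symbols, the {\em
precedence}. A {\em status} is a sequence $(P_1,\ldots,P_p)$ of disjoint
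non-empty sets of argument positions, the arguments within each $P_j$
having the same type. It is a {\em multiset status} if $p\le1$. Given a
relation $>$ on terms, $\vec l>_{stat}\vec u$ means that, for some $j$,
the multisets of arguments agree on each of $P_1,\ldots,P_{j-1}$ and
decrease on $P_j$ in the multiset extension of $>$.

\medskip
{\bf Assumption 2:} Each symbol has a status. Equivalent symbols have
the same status, and the same argument types at the positions it
mentions.

\begin{defn}[Accessible subterms]
  $Acc(v)$ is the least set such that:
\begin{enumerate}
\item $v\in Acc(v)$;
\item if $\lambda x.u\in Acc(v)$ then $u\in Acc(v)$;
\item if $C(\vec u)\in Acc(v)$, $C$ a constructor, then each $u_i\in
  Acc(v)$;
\item if $(u~x)\in Acc(v)$ and $x\notin FV(u)\cup FV(v)$ then $u\in
  Acc(v)$;
\item each basic subterm $u$ of $v$ with $FV(u)\subseteq FV(v)$ is in
  $Acc(v)$.
\end{enumerate}
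\end{defn}

\begin{defn}[Ordering on arguments]
  Let $u$ and $v$ have the same type. If it is a non-basic sort, $u>v$
  means that $v=(u|_p~\vec z)$, where $p\ne\varepsilon$ and $u$ has a
  constructor at every position strictly above $p$. We call $\vec z$ the
  {\em extra arguments} of the comparison. At the other types, $u>v$
  means that $v$ is a strict subterm of $u$ with $FV(v)\subseteq FV(u)$.
\end{defn}

\begin{defn}[General Schema]
  The {\em computable closure} $\CC_f(\vec l)$ is the least set of terms
  which contains the sets $Acc(l_i)$ and the variables outside
  $FV(\vec l)$, is closed under application and under abstraction over
  these variables, and contains $g(\vec u)$ whenever it contains
  $\vec u$ and either
\begin{enumerate}
\item $g<_{\mathcal F}f$, or
\item $g=_{\mathcal F}f$, $\vec l>_{stat}\vec u$, and it contains the
  extra arguments of the comparisons used.
\end{enumerate}
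  A rule $f(\vec l)\ra r$ {\em follows the General Schema} if
  $r\in\CC_f(\vec l)$.
\end{defn}

This is the schema of \cite{BJO}, extended to positive types and to all
subterm comparisons at basic sorts.\footnote{The definition of ``basic''
  in \cite{BJO} mentions only the constructors of the sort itself, but
  the proof there uses the hereditary condition adopted here. It is
  needed. Let $\mt{box}$ have one constructor $B:\mt{ord}\ra\mt{box}$,
  let $g:\mt{box}\ra\mt{nat}$, and take the rules $h(g(x))\ra x$,
  $e(B(y))\ra y$ and $p(\mi{lim}(F))\ra F$. Write $A[u]$ for
  $(p(u)~g(B(u)))$. Then $A[u]\ra^+A[u]$ for
  $u=\mi{lim}(\lambda n.A[e(h(n))])$.}
It does not capture the recursors of non-strictly positive types, which
we therefore add.

\begin{defn}[Recursors]
  Let $\cB$ be a set of sorts of the same level $k\ge1$. Choose a type
  $s^*$ for each $s\in\cB$, and let $\sigma^*$ result from $\sigma$ by
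  replacing each such $s$ by $s^*$. A {\em recursor family} consists of
  symbols $\mi{rec}_s$ ($s\in\cB$), forming one class of the precedence,
  whose only rules are
  \[ \mi{rec}_s(\vec Z,C(\vec x))~\ra~(Z_C~\vec x~x_1^+\ldots x_n^+), \]
  of type $s^*$. There is one rule and one parameter $Z_C$ for each
  constructor $C$ of a sort in $\cB$. Here $a^+:\sigma^*$ is defined for
  $a$ of $k$-positive type $\sigma$, and $y^-:\sigma$ for $y:\sigma^*$
  with $\sigma$ $k$-negative. If $\sigma$ is a sort $s$, then $a^+$ is
  $\mi{rec}_s(\vec Z,a)$ when $s\in\cB$ and $a$ otherwise, and $y^-=y$.
  If $\sigma$ has $p\ge1$ argument types, then
  \[ a^+=\lambda\vec y.(a~y_1^-\ldots y_p^-)^+,\qquad
     y^-=\lambda\vec x.(y~x_1^+\ldots x_p^+). \]
\end{defn}

From now on, a {\em system} is a finite set $R$ of rules, over a
signature satisfying Assumptions 1 and 2, each of which follows the
General Schema or belongs to a recursor family. Its rank is that of its
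signature. It is a {\em multiset system} if all symbols other than
recursors have a multiset status.

\subsection{Ordinals and fast-growing functions}
\label{sec-ordinals}

Fix $\nu$. Let $\W_0=\w$, let $\W_k$ be the $k$-th uncountable initial
ordinal, and write $\W$ for $\W_\nu$. We use the following iteration of
the function $\vt$ of \cite{RW}.

\begin{defn}[Collapsing functions]
  For $k=\nu,\ldots,0$ in turn, let $T_k$ be the least set which
  contains $\W_1,\ldots,\W_\nu$ and the ordinals below $\W_k$, and is
  closed under the $\vt_i$ with $i>k$ and under the formation of Cantor
  normal forms. Each $\alpha\in T_k$ has a unique expression, made of
  these $\vt_i$ and of Cantor normal forms of non-$\varepsilon$-numbers,
  whose leaves are $0$, ordinals $\W_i\ge\W_k$, and
  $\varepsilon$-numbers below $\W_k$. For $k\ge1$:
\begin{itemize}
\item $K_k\alpha$ is the maximum of $\W_{k-1}$ and of the leaves below
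  $\W_k$;
\item $\vt_k\alpha$ is the least $\varepsilon$-number $\gamma>K_k\alpha$
  such that $\vt_k\beta<\gamma$ for all $\beta<\alpha$ in $T_k$ with
  $K_k\beta<\gamma$.
\end{itemize}
\end{defn}

For $\gamma<\W_k$, fewer than $\W_k$ ordinals $\beta$ satisfy
$K_k\beta<\gamma$. Closing off in $\w$ steps therefore gives
$\W_{k-1}\le K_k\alpha<\vt_k\alpha<\W_k$. By definition,
\begin{equation}\label{eq-theta}
  \beta<\alpha\mbox{ and }K_k\beta<\vt_k\alpha
  \quad\mbox{imply}\quad\vt_k\beta<\vt_k\alpha.
\end{equation}
If instead $K_k\beta\ge\vt_k\alpha$, then $\vt_k\beta>\vt_k\alpha$.
Hence $\vt_k$ is injective, which justifies the uniqueness of
expressions at the next stage. Exchanging $\alpha$ and $\beta$ in
(\ref{eq-theta}), we also get
\begin{equation}\label{eq-conv}
  K_k\alpha<\vt_k\beta<\vt_k\alpha\quad\mbox{implies}\quad\beta<\alpha.
\end{equation}

All ordinals below belong to $T=T_0$. Reading off expressions, we have
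$K_j\vt_k\alpha=K_j\alpha$ for $j<k$, and $K_jK_k\alpha\le K_j\alpha$
for all $j,k$. Moreover, $K_k$ is monotone below $\W_k$. We call
$\alpha$ {\em $k$-plain} if $K_j\alpha=\W_{j-1}$ for $1\le j\le k$, and
{\em plain} if it is $\nu$-plain.

The {\em norm} is defined by $N\W_k=1$ for $k\ge1$,
$N\vt_k\alpha=N\alpha+1$, and
$N(\w^{\alpha_1}+\ldots+\w^{\alpha_r})=\sum_i(N\alpha_i+1)$ for the
normal form of a non-$\varepsilon$-number. Only finitely many ordinals
have a given norm. Writing $\#$ for the natural sum, and with
$2\le c<\w$, computation on normal forms gives
\begin{gather*}
  N(\alpha+\beta),\ N(\alpha\#\beta)\le N\alpha+N\beta+2,\qquad
  N\w^\alpha\le N\alpha+1,\\
  N(\W_k\alpha)\le4(N\alpha+1),\qquad N(c\alpha)\le c(N\alpha+1),\qquad
  Nc^\alpha\le(N\alpha+1)c^{N\alpha}.
\end{gather*}
None of these operations raises any $K_j$ above its maximum on the
operands. Neither $N$ nor any $K_j$ increases when we pass from an
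ordinal to an exponent or a segment of its normal form, or to its
quotient by a finite power of $\W_k$.

\begin{defn}[Bounds]
  Let $\W[0]=\W\w$ and $\W[i+1]=3^{\W[i]}$. Thus $\W[1]=\W^\w$, and
  $\W[i+1]=\w^{\W[i]}=\W^{\W[i]}$ for $i\ge1$. We put $\tau(0,0)=\w$
  and, in all other cases,
  \[ \tau(\nu,i)=\vt_1\vt_2\ldots\vt_\nu(\W[i]). \]
  For countable $\alpha\in T$, the {\em fast-growing function}
  $F_\alpha$ is given by
  \[ F_\alpha(n)=\max\big(\{n+1\}\cup
     \{F_\beta^n(n)\mid\beta<\alpha,\ N\beta\le n\}\big), \]
  where the exponent denotes iteration.
\end{defn}

The value $F_\alpha(n)$ is monotone in $\alpha$ and in $n$. With $2_0=1$
and $2_{n+1}=2^{2_n}$, we have $F_3(n)\ge2_n$ for $n\ge2$.


\section{Bounded strong normalization}
\label{sec-upper}

We fix a system $R$ of rank $(\nu,m)$. We first define derivations of
computability and establish the counterparts of the usual computability
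properties. We then derive the computability of the function symbols
with an explicit ordinal. Finally, we turn this ordinal into a bound on
reductions.

\subsection{Derivations of computability}

A {\em sequent} $\Gamma\Ra t$ consists of a finite set of terms and a
term whose type is a sort. It should be read ``if the terms of $\Gamma$
are computable, so is $t$''. When $t$ has a functional type, $\Gamma\Ra
t$ abbreviates the {\em family} of all sequents
$\Gamma,\vec v\Ra(t~\vec v)$. To derive a family is to derive all its
members with the same parameters. A set of terms is $k$-negative if
their types are.

A {\em control} is a pair $(n,X)$, where $n\ge2$ and $X$ is a set of
ordinals of norm at most $2_n$. Let $K_kX$ be the maximum of $\W_{k-1}$
and of the $K_k\xi$ for $\xi\in X$. An ordinal $\alpha$ is {\em
controlled} by $(n,X)$ if $N\alpha\le2_n$ and $K_k\alpha\le K_kX$ for
all $k$. Let $\kappa$ be $4$ plus the greatest number of argument types
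of the type of a symbol.

\begin{defn}[Derivations]
  The relation $(n,X)\vdash^\alpha\Gamma\Ra t$ is defined by recursion
  on the {\em label} $\alpha$. It holds if $\alpha$ is controlled by
  $(n,X)$ and one of the following rules applies. All premises must have
  labels below $\alpha$ and, unless stated otherwise, control $(2^n,X)$.
\begin{description}
\item[(hyp)] $t=(w~\vec u)$ with $w\in\Gamma$. The premises are
  $\Gamma\Ra u_i$.
\item[(cut)] The premises are $\Gamma,\vec w\Ra t$ and $\Gamma\Ra w_i$,
  where each $w_i$ has a type $\sigma\in\cS$ with
  $\W_{\ell(\sigma)}\le\alpha$. If $\vec w$ is empty, we speak of a {\em
  repetition}.
\item[(size)] $t$ is basic, and $U$ is a set of basic terms such that
  $\|t\|\le\kappa(1+\sup_{u\in U}\|u\|)$. The premises are $\Gamma\Ra u$
  for $u\in U$.
\item[(con)] $t$ is not basic. The premises are $\Gamma\Ra w$ for every
  component $w$ of $t$, and $\Gamma\Ra u$ for one basic $u$ with
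  $\|t\|\le\|u\|$.
\item[($\W_0$)] The major premise is $\Gamma\Ra u$, with $u$ basic. If
  $\|u\|$ is finite, there is a minor premise $\Gamma\Ra t$, with
  control $(2^n+\|u\|,X)$.
\item[($\W_k$)] Here $1\le k\le\nu$ and $\W_k\le\alpha$. The major
  premise is $\Gamma\Ra u$, where $u$ has a sort of level $k$. A {\em
  certificate} of $u$ is a tuple $(n',Y,\xi,\Delta)$ such that
  \[ (n',Y)\vdash^\xi\Delta\Ra u,\qquad Y\cup\{\xi\}\subseteq\W_k,\qquad
     \Delta\mbox{ is $k$-negative}. \]
  For each certificate there is a minor premise $\Gamma,\Delta\Ra t$,
  with control $(2^n+n',X\cup Y)$.
\end{description}
\end{defn}

The recursion is legitimate because $\xi<\W_k\le\alpha$ in the last
rule. Certificates only index premises and are not part of the
derivation. A derivation has {\em rank at most} $(k,d)$ if its cuts are
on types of rank at most $(k,d)$ and it uses no rule $(\W_j)$ with
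$j>k$. Every derivation has rank at most $(\nu,m)$. If its label is
below $\W_k$, $k\ge1$, all its cuts and $\W$-rules have level less than
$k$.

An immediate induction gives {\em weakening}: without changing the rank,
we may enlarge $\Gamma$, pass to a control in which $n$ and all $K_kX$
are at least as large, and replace the label by a larger controlled one.
We use this silently. Since a control admits finitely many labels, the
premises other than minor ones can be given a common label.

For $k\ge1$, a {\em $k$-sequent} is a sequent $\Gamma\Ra t$ where
$\Gamma$ is $k$-negative and the sort of $t$ has level at most $k$. The
premises of a $k$-sequent are again $k$-sequents for (hyp), (size),
(con), $(\W_j)$ with $j\le k$, and cuts of level less than $k$. For
(con), this is exactly Assumption 1.

A certificate of level $k$ cannot come from (hyp), since $\Delta$ is
$k$-negative. We call it {\em principal} if it comes from (con).
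Otherwise it comes from a cut or an $\W$-rule of level less than $k$.
The premises of that rule which repeat the conclusion $u$ then provide
certificates of $u$ with smaller labels.

\begin{lem}[Inversion]\label{lem-inv}
  Let $(n,Y,\xi,\Delta)$ be a certificate of $u$, and $u\ra^*u'$.
\begin{enumerate}
\item $(n,Y)\vdash^\xi\Delta\Ra w$ holds if $w$ is $u'$, $\dn u$ or a
  component of $u$.
\item If the certificate is principal and $u'>(u'|_p~\vec z)$, the
  latter term has a certificate $(2^n,Y,\xi',\Delta\cup\{\vec z\})$ with
  $\xi'<\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
  (1) By induction on $\xi$. If the certificate is not principal, apply
  the induction hypothesis to the premises repeating $u$, and then the
  same rule. If it is principal, a component is a premise, $\dn u$
  follows by (size), and $u'$ follows by (con), since $\|u'\|\le\|u\|$
  and the components of $u'$ are components of $u$.

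  (2) The first subterm along $p$ is a component of $u$, hence is
  derived with control $(2^n,Y)$ and a label $\xi'<\xi$. The levels of
  the sorts met along $p$ cannot increase, and the last one is the level
  of $u$. They are thus all equal, and we can descend to $u'|_p$ by (1).
  The type of $u'|_p$ is positive for that level, so $\vec z$ is
  negative for it.
\end{proof}

\subsection{Computability properties}

The $\lambda$-calculus part of the argument needs cuts on arbitrary
types. Eliminating them from transfinite derivations would cost too many
exponentials. We therefore eliminate them first, while heights are still
finite.

\begin{defn}[Shallow derivations]
  A {\em fact} is a sequent $\vec w\Ra t$ where the types of $\vec w$
  are in $\cS$. A {\em shallow derivation} from a set $\Phi$ of facts is
  a tree of finite height, without labels or controls, built with (hyp),
  (size), (con), cuts on arbitrary types, and the following rule: if
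  $\vec w\Ra t$ is in $\Phi$, infer $\Gamma\Ra t$ from the premises
  $\Gamma\Ra w_i$.

  The {\em projection facts} are the members of the families $u\Ra\dn u$
  and $u\Ra w$, where $u$ has a non-basic sort and $w$ is a component of
  $u$. For $\alpha\ge\W$ controlled by $(n,X)$, we let
  $\Phi(n,X,\alpha,\Delta)$ be the set of the facts $\vec w\Ra t$ such
  that $(n,X)\vdash^\alpha\Delta,\vec w\Ra t$.
\end{defn}

\begin{lem}[Use of shallow derivations]\label{lem-shallow}
\hfill
\begin{enumerate}
\item A shallow derivation of height $h$, whose cut types have size at
  most $d$, can be made cut-free at the price of applying $x\mapsto2^x$
  at most $d$ times to $h$.
\item $\Phi(n,X,\alpha,\Delta)$ contains the projection facts.
\item If $\Gamma\Ra t$ has a cut-free shallow derivation of height at
  most $h$ from $\Phi(n,X,\alpha,\Delta)$, then
  $(n+h,X)\vdash^{\alpha+h}\Delta,\Gamma\Ra t$.
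\end{enumerate}
\end{lem}

\begin{proof}
  Leaves count for height $1$.

  (1) Let $\Gamma,\vec w\Ra t$ have height $h$, and the $\Gamma\Ra w_i$
  height $h'$. Replace each use of (hyp) on $(w_i~\vec u)$ by a cut on
  $\vec u$ against the member $\Gamma,\vec u\Ra(w_i~\vec u)$ of the
  family $\Gamma\Ra w_i$, or by this member itself if $\vec u$ is empty.
  By induction on $h$, this derives $\Gamma\Ra t$ with height $h'+h$,
  and the new cuts are on argument types of the types of $\vec w$. Doing
  so for every cut, from the leaves down, turns height $h$ into at most
  $2^h$ and lowers the greatest size of a cut type.

  (2) Apply $(\W_k)$ to $u$. The major premise holds by (hyp), and the
  minor ones by Lemma~\ref{lem-inv}.1.

  (3) By induction on $h$. The use of a fact becomes a cut, which is
  allowed since $\alpha\ge\W$.
\end{proof}

\begin{lem}[Computability properties]\label{lem-prop}
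  Shallow derivations from the projection facts yield the following
  sequents and rules. The height added and the size of the cut types are
  polynomially bounded in the size of the types involved, independently
  of the terms.
\begin{enumerate}
\item $w\Ra w$, and $w,u\Ra(w~u)$.
\item $w\Ra\dn w$, and $\Ra x$ for every variable $x$.
\item $u\Ra w$ if $w$ is a component of $u$.
\item $w\Ra w'$ if $w\ra^*w'$.
\item $w,(r\{x\mapsto w\}~\vec u)\Ra((\lambda x.r)~w~\vec u)$.
\item From $\Gamma,w\Ra r\{x\mapsto w\}$ for all $w$, infer
  $\Gamma\Ra\lambda x.r$.
\item From the $\Gamma\Ra u_i$, and $\Gamma\Ra r\theta$ for all rules
  $f(\vec l)\ra r$ and all $\theta$ with $\vec u\ra^*\vec l\theta$,
  infer $\Gamma\Ra f(\vec u)$.
\end{enumerate}
\end{lem}

\begin{proof}
  We often use the following remark: a term $t$ whose type is a sort is
  obtained from $\dn t$ and the components of $t$, by (size) or (con).

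  (1) The first family follows from (hyp), by induction on the type. The
  second is a subfamily of it.

  (2) By simultaneous induction on the type. For variables $\vec x$ such
  that the type of $(w~\vec x)$ is a sort, the induction hypothesis and
  (hyp) give $w\Ra(w~\vec x)$. We obtain $\dn(w~\vec x)$ by (size) or a
  projection fact, and then $\dn w$ by (size). For
  $\vec v\Ra(x~\vec v)$, the induction hypothesis gives the $\dn v_j$.
  Since $\|(x~v_1\ldots v_j)\|\le\|(x~v_1\ldots v_{j-1})\|+\|v_j\|+1$,
  repeated use of (size) gives $\dn(x~\vec v)$. The term $(x~\vec v)$
  has no component.

  (3) This is a projection fact or, if $u$ is basic, an instance of
  (size).

  (4) and (5). Apply the conclusion to $\vec v$, obtaining a term $t$
  whose type is a sort. Let $t'$ be $(w~\vec v)$ in (4), and
  $(r\{x\mapsto w\}~\vec u~\vec v)$ in (5). We have $t'$ by (1). In (4),
  $t$ is a reduct of $t'$. In (5), a reduction from $t$ takes place in
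  $r,w,\vec u,\vec v$ until the head abstraction is removed by $\beta$
  or $\eta$, and either step yields a reduct of $t'$. Hence
  $\|t\|\le2\|t'\|+\|w\|+2$. In both cases, every component of $t$ is a
  component of $t'$. We conclude by (2), (size), (3) and the remark.

  (6) By (5) and a cut we have $\Gamma,w\Ra((\lambda x.r)~w)$ for all
  $w$. These families together form $\Gamma\Ra\lambda x.r$.

  (7) Let $t=(f(\vec u)~v_1\ldots v_p)$ have a sort as its type. A
  reduction from $t$ takes place in $\vec u,\vec v$ until a rule is
  applied to $f$, which yields a reduct of some $(r\theta~\vec v)$.
  Hence
  \[ \textstyle\|t\|\le\sum_i\|u_i\|+\sum_j\|v_j\|+p+1
     +\sup\|(r\theta~\vec v)\|, \]
  and $\dn t$ follows by (2) and (size). A component of $t$ is a
  component of some $(r\theta~\vec v)$ or, when $f$ is a constructor, a
  reduct of some $u_i$. It is obtained by (3) or (4).
\end{proof}

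\subsection{Computability of function symbols}

Let $\iota=0$ if $R$ is a multiset system, and $\iota=1$ otherwise. We
begin with the recursors.

\begin{lem}[Computability of recursors]\label{lem-rec}
  For each recursor $\mi{rec}_s$ there is $c$ such that
  $(c,\emptyset)\vdash^{\W\cdot2}\vec Z,u\Ra\mi{rec}_s(\vec Z,u)$ for
  all terms $\vec Z,u$.
\end{lem}

\begin{proof}
  Let $k$ be the level of the family, and fix the terms $\vec Z$ used in
  the notations $a^+$ and $y^-$. Say that $\Gamma$ {\em supports}
  $\Delta$ if $\Gamma$ contains $\vec Z$, and each member of $\Delta$
  either is in $\Gamma$, or is of the form $y^-$ with $y\in\Gamma$, the
  types of $y$ and $y^-$ being in $\cS$.

  We claim that, for $c$ large enough, if $(n,Y)\vdash^\xi\Delta\Ra t$
  derives a $k$-sequent, $\xi<\W_k$, and $\Gamma$ supports $\Delta$,
  then $\Gamma\Ra t$ and $\Gamma\Ra t^+$ are derivable with control
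  $(n+c,Y)$ and label $\W+c(\xi+1)$. The lemma then follows by $(\W_k)$
  on $u$, since $\{\vec Z\}\cup\Delta$ supports $\Delta$.

  We prove the claim by induction on $\xi$. In general, we apply the
  induction hypothesis to the premises, adding their new hypotheses to
  $\Gamma$, and then the same rule. Note that $t^+=t$ for (hyp) and
  (size). This leaves two cases: (hyp) on a term $y^-$, and the sequent
  $\Gamma\Ra t^+$ when the rule is (con) and the sort of $t$ is in
  $\cB$.

  In these cases let $\Phi=\Phi(2^n+c,Y,\W+c\xi,\Gamma)$, and let
  $\Delta\Ra a$ be a premise. The types of $a$ and $a^+$ are in $\cS$.
  Since $\Gamma,\vec v$ supports $\Delta,\vec v$, and $\Gamma,\vec y$
  supports $\Delta,\vec y^{\,-}$, the induction hypothesis shows that
  $\Phi$ contains all members of $\vec v\Ra(a~\vec v)$ and of
  $\vec y\Ra(a~\vec y^{\,-})^+$. By Lemma~\ref{lem-prop}.6, $\Ra a$ and
  $\Ra a^+$ have shallow derivations from $\Phi$.

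  In the first case $t=(y^-~\vec a)$, and we obtain it from $y$ and
  $(y~\vec a^{\,+})$ by Lemma~\ref{lem-prop}.1 and \ref{lem-prop}.5. In
  the second, we obtain $t$ by (con), and then $\mi{rec}_s(\vec Z,t)$ by
  Lemma~\ref{lem-prop}.7. Indeed, each $r\theta$ to be considered is a
  reduct of a term $(Z_C~\vec a~\vec a^{\,+})$, where the $a_i$ are
  components of $t$.

  Only finitely many types are involved. After cut elimination, these
  shallow derivations thus have height at most a constant $h$, which
  does not depend on $c$. Take $c>h$. Lemma~\ref{lem-shallow}.3 and a
  repetition conclude, since $2^n+c+h\le2^{n+c}$.
\end{proof}

\begin{lem}[Computability of function symbols]\label{lem-symb}
  There are $c$ and a plain ordinal $\gamma<\W[\iota]$ such that
  $(c,\emptyset)\vdash^\gamma\vec u\Ra f(\vec u)$ for every term
  $f(\vec u)$.
\end{lem}

\begin{proof}
  We treat the finitely many classes of the precedence in increasing
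  order. Recursor families are settled by Lemma~\ref{lem-rec}. Consider
  another class. Choose $c_0$ and a plain $\gamma$ with
  $\W\cdot2\le\gamma<\W[\iota]$ which work for all smaller symbols. By
  Lemmas~\ref{lem-shallow} and \ref{lem-prop}.2, we may also assume that
  $(c_0,\emptyset)\vdash^\gamma w\Ra\dn w$ whenever the type of $w$ is
  in $\cS$.

  Let $(P_1,\ldots,P_p)$ be the status of the class, and $q$ the number
  of positions it mentions. Given $\Delta$ and a control $(n,X)$, a {\em
  valuation} of $\vec u$ assigns to each of these positions $i$ a value
  $\xi_i$, which is either $\W$ or:
\begin{itemize}
\item if $u_i$ has a non-basic sort, the label of a chosen certificate
  $(n_i,Y_i,\xi_i,\Delta_i)$ of $u_i$, with $n_i\le n$, $Y_i\subseteq X$
  and $\Delta_i\subseteq\Delta$;
\item otherwise, an integer such that $\|u_i\|\le\xi_i\le n$.
\end{itemize}
  Its {\em measure} is
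  \[ \mu=\W^{2(p-1)}\mu_1+\ldots+\W^2\mu_{p-1}+\mu_p,\qquad
     \mu_j=\mathop{\#}_{i\in P_j}(q+1)^{\xi_i}\le\W q. \]
  A natural sum of at most $q$ powers of $q+1$ with exponents below
  $\xi$ is less than $(q+1)^\xi$. Hence $\mu$ decreases when the values
  decrease in the status ordering. Moreover $\mu<\W[\iota]$.

  We show by induction on $\mu$ that, for a suitable constant $c\ge c_0$
  and every $f$ in the class,
  \begin{equation}\label{eq-claim}
    (n+c,X)\vdash^{\gamma+c(\mu+1)}\Delta,\vec u\Ra f(\vec u).
  \end{equation}
  Taking $n=2$, $X=\Delta=\emptyset$ and all values equal to $\W$ then
  proves the lemma for this class. By the estimates of
  Subsection~\ref{sec-ordinals}, the labels $\gamma+c\mu$ and
  $\gamma+c(\mu+1)$ are controlled by $(n+c,X)$, for all $n$, once $c$
  is large.

  {\em Case 1: some $\xi_i$ is $\W$.} If $u_i$ has a sort of level
  $k\ge1$, apply $(\W_k)$ to $u_i$. Otherwise apply $(\W_0)$ to
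  $\dn u_i$. Each minor premise comes with a certificate
  $(n',Y,\xi,\Delta')$, or with the integer $n'=\|\dn u_i\|$. This gives
  a smaller value at $i$, after replacing $n$ by $n+n'$ and enlarging
  $X$ and $\Delta$ accordingly. The induction hypothesis provides the
  premise, since $n+n'+c\le2^{n+c}+n'$.

  {\em Case 2: some chosen certificate is not principal.} Apply the cut
  or $\W$-rule from which it comes. Its major premise, or its premises
  for the cut terms, are kept, their labels being below $\W$. Each other
  premise gives a certificate of $u_i$ with a smaller label and a
  control $(2^{n_i}+n',Y_i\cup Y)$, where $n'=0$ and $Y=\emptyset$ for a
  cut. We use the induction hypothesis with control $(2^n+n',X\cup Y)$,
  and $2^n+n'+c\le2^{n+c}+n'$.

  {\em Case 3: no value is $\W$ and all chosen certificates are
  principal.} Let $\Phi=\Phi(2^n+c,X,\gamma+c\mu,\Delta)$. It contains
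  the members of $\vec w\Ra g(\vec w)$ for all $g<_{\mathcal F}f$. Let
  $f(\vec l)\ra r$ be a rule and $\vec u\ra^*\vec l\theta$. For
  $a\in\CC_f(\vec l)$ and any $\theta'$ agreeing with $\theta$ on
  $FV(\vec l)$, we build a shallow derivation from $\Phi$ of
  \[ \vec u,\ \{x\theta'\mid x\in FV(a)\setminus FV(\vec l)\}
     ~\Ra~a\theta'. \]
  We proceed by induction on the generation of $a$, which alone will
  determine the bounds on the height and on the cut types. A variable
  outside $FV(\vec l)$ which ceases to be free is left unsubstituted,
  and cut away by Lemma~\ref{lem-prop}.2.

  The first three clauses of accessibility follow from
  Lemma~\ref{lem-prop}, by item 4, items 1 and 4, and item 3
  respectively. For the fourth, the induction hypothesis derives
  $(a\theta'~w)$ from $w$ for every $w$, and this is the required
  family. For the fifth, $\|a\theta'\|\le\|u_i\|$ for some $i$, and we
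  use item 2 and (size). Variables and applications follow from item 1,
  abstractions from item 6, and calls to smaller symbols from $\Phi$.

  There remains a call $g(\vec a)$ with $g=_{\mathcal F}f$ and
  $\vec l>_{stat}\vec a$, with extra arguments $\vec z$. We define a
  valuation of $\vec a\theta'$ for the control $(2^n,X)$ and the set
  $\Delta\cup\{\vec z\theta'\}$. Up to the decisive set $P_j$, the
  comparison matches each argument with an equal or a greater $l_i$.
\begin{itemize}
\item An argument equal to $l_i$ becomes a reduct of $u_i$, and receives
  the value $\xi_i$, by Lemma~\ref{lem-inv}.1 in the case of a
  certificate.
\item An argument smaller than $l_i$ receives a value below $\xi_i$. At
  a non-basic sort, it is given by Lemma~\ref{lem-inv}.2. At the other
  types, the argument becomes a strict subterm of $l_i\theta$, and we
  take $\xi_i-1$.
\item The arguments in $P_{j+1},\ldots,P_p$ receive $\W$.
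\end{itemize}
  The new measure $\mu'$ is below $\mu$, so $c(\mu'+1)\le c\mu$. By the
  main induction hypothesis, $\Phi$ contains the members of
  $\vec z\theta',\vec a\theta'\Ra g(\vec a\theta')$. These are indeed
  facts, since the types of $\vec z$ are argument types of arguments of
  constructors. As $\vec z$ and $\vec a$ are in the closure, this
  completes the construction.

  Taking $a=r$ and using Lemma~\ref{lem-prop}.7, we obtain a shallow
  derivation of $\vec u\Ra f(\vec u)$. Since $R$ is finite, its height
  after cut elimination is at most a constant $h$ depending only on $R$.
  We take $c>h$. Then Lemma~\ref{lem-shallow}.3 and a repetition give
  (\ref{eq-claim}).
\end{proof}

\begin{lem}[Main lemma]\label{lem-main}
  There is a plain $\alpha<\W[\iota]$ such that, for all large $M$ and
  all terms $t$ of weight at most $M$, we have
  $(F_4(M),\emptyset)\vdash^\alpha\ \Ra\dn t$.
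\end{lem}

\begin{proof}
  Take $c$ and $\gamma\ge\W$ from Lemma~\ref{lem-symb}, and let
  $\Phi=\Phi(c,\emptyset,\gamma,\emptyset)$. By induction on a subterm
  $a$ of $t$, there is a shallow derivation of
  $\{x\theta\mid x\in FV(a)\}\Ra a\theta$ for every $\theta$: we use
  Lemma~\ref{lem-prop}.1, Lemma~\ref{lem-prop}.6 and, for symbols, the
  facts of $\Phi$. With Lemma~\ref{lem-prop}.2 we get $\Ra\dn t$, with
  height and cut types of size polynomial in $M$. After cut elimination,
  the height $h$ is bounded by a tower of polynomial height. Thus
  $c+h\le F_4(M)$ for large $M$, and Lemma~\ref{lem-shallow}.3 gives the
  result with $\alpha=\gamma+\w$.
\end{proof}

\subsection{From ordinals to lengths}

We lower the rank of this derivation by alternating two transformations.
The first lowers the order, and the second the level.

\begin{lem}[Substitution]\label{lem-subst}
  Let $(n,X)\vdash^\alpha\Gamma,\vec w\Ra t$ and
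  $(n,X)\vdash^\beta\Gamma\Ra w_i$, with rank at most $\rho$. Assume
  that the types of $\vec w$ are in $\cS$, and that each of their
  argument types $\sigma$ has rank at most $\rho$ and satisfies
  $\W_{\ell(\sigma)}\le\beta$. Then
  $(n+1,X)\vdash^{\beta+\alpha}\Gamma\Ra t$, with rank at most $\rho$.
\end{lem}

\begin{proof}
  By induction on $\alpha$. The new label is controlled since
  $2\cdot2_n+2\le2_{n+1}$. Apply the induction hypothesis to the
  premises, noting that $2^n+1\le2^{n+1}$, and then the same rule. The
  exception is (hyp) on $t=(w_i~\vec u)$. There we cut $\vec u$ against
  $\Gamma,\vec u\Ra(w_i~\vec u)$, which has label $\beta$, or use
  weakening if $\vec u$ is empty.
\end{proof}

\begin{lem}[Reduction of the order]\label{lem-order}
  If $(n,X)\vdash^\alpha\Gamma\Ra t$ with rank at most $(k,d+1)$,
  $d\ge1$, then $(n+3,X)\vdash^{3^{\W_k+\alpha}}\Gamma\Ra t$ with rank
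  at most $(k,d)$.
\end{lem}

\begin{proof}
  By induction on $\alpha$. The new label has norm at most $2_{n+3}$.
  Rules other than (cut) are applied again to the transformed premises.
  Consider a cut whose premises have label $\beta<\alpha$. The induction
  hypothesis gives them the label $\beta'=3^{\W_k+\beta}\ge\W_k$ and the
  control $(2^n+3,X)$. The argument types of the cut types have rank at
  most $(k,d)$. Lemma~\ref{lem-subst} thus derives $\Gamma\Ra t$ with
  label $\beta'\cdot2<3^{\W_k+\alpha}$ and control $(2^n+4,X)$. We end
  with a repetition.
\end{proof}

In the next lemma, the parameter $\eta$ lets successive collapses move
along one increasing sequence of ordinals instead of being nested. This
precision is needed for multiset systems of order $1$. We write $X^-$
for $\{K_1X,\ldots,K_{k-1}X\}$.

\begin{lem}[Reduction of the level]\label{lem-level}
  Let $k\ge1$, and let $(n,X)\vdash^\alpha\Gamma\Ra t$ derive a
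  $k$-sequent with rank at most $(k,1)$. Write $\alpha=\lambda+\xi$,
  with $\lambda$ a multiple of $\W_k$ and $\xi<\W_k$. Call $\eta<\W_k$
  {\em suitable} for $\lambda$ and $(n,X)$ if
  \[ N\eta\le2_n,\qquad K_j\eta\le K_jX\ \ (j<k),\qquad
     K_kX\le\vt_k(\lambda+\eta). \]
  For such an $\eta$, let $\hat\alpha=\vt_k(\lambda+\eta+\w^{1+\xi})$.
  Then $(n+3,X^-\cup\{\hat\alpha\})\vdash^{\hat\alpha}\Gamma\Ra t$.
\end{lem}

\begin{proof}
  By induction on $\alpha$. We have $N\hat\alpha\le2_{n+3}$, and
  $K_j\hat\alpha\le K_jX$ for $j<k$. By (\ref{eq-theta}), the function
  $\pi(\delta)=\vt_k(\lambda+\delta)$ is strictly increasing below
  $\W_k$. We first put the induction hypothesis in the following form.

\begin{quote}
  $(*)$ Let a $k$-sequent be derived with rank at most $(k,1)$, label
  $\alpha'<\alpha$ and control $(n',X')$, where $n'\ge n$ and
  $X'\supseteq X$. Let $\eta'$ be suitable for $\lambda$ and $(n',X')$.
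  There is $\zeta<\w^{1+\xi}$, depending only on $\alpha'$, such that
  the sequent is derivable with label $\delta=\pi(\eta'+\zeta)$ and
  control $(n'+3,X'^-\cup\{\delta\})$. Moreover $\eta'+\zeta$ is
  suitable for $\lambda$ and $(n'+3,X'\cup\{\delta\})$.
\end{quote}

  Write $\alpha'=\lambda'+\xi'$ as above. If $\lambda'=\lambda$, take
  $\zeta=\w^{1+\xi'}$. If $\lambda'<\lambda$, the ordinal $\chi=K_kX'$
  is suitable for $\lambda'$ and $(n',X')$, and the induction hypothesis
  gives the label $\vt_k(\lambda'+\chi+\w^{1+\xi'})$. The argument of
  $\vt_k$ is below $\lambda$, and its image by $K_k$ is at most
  $\chi\le\pi(\eta')$. By (\ref{eq-theta}), this label is below
  $\pi(\eta'+1)$, and we take $\zeta=1$. The last assertion of $(*)$
  holds because $\alpha'$ is controlled by $(n',X')$.

  We now consider the last rule. All labels obtained below have the form
  $\pi(\eta+\zeta)$ or $\pi(\eta+\zeta+\zeta')$, and are thus less than
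  $\hat\alpha$.

\begin{enumerate}
\item The rule is neither $(\W_k)$ nor a cut involving level $k$. Its
  premises are $k$-sequents. Their controls add to $X$ only ordinals
  below $\W_{k-1}$, so $\eta$ remains suitable. Apply $(*)$ to them, and
  then the same rule. This is possible since $2^n+3\le2^{n+3}$ and
  $\hat\alpha>\W_{k-1}$.

\item The rule is $(\W_k)$ on $u$. Applied to the major premise, $(*)$
  gives a label $\delta=\pi(\eta+\zeta)$ such that
  $(2^n+3,X^-\cup\{\delta\},\delta,\Gamma)$ is a certificate of $u$. The
  minor premise for this certificate is $\Gamma\Ra t$, with control
  $(2^{n+1}+3,X\cup X^-\cup\{\delta\})$. Apply $(*)$ to it with
  $\eta'=\eta+\zeta$. A repetition concludes, since
  $2^{n+1}+6\le2^{n+3}$.

\item The rule is a cut on $\vec w,\vec v$, where the types of $\vec w$
  have rank $(k,1)$, those of $\vec v$ have level less than $k$, and
  $\vec w$ is not empty. Then $\alpha\ge\W_k$. Let $\beta$ be the label
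  of the premises. The families $\Gamma\Ra w_i$ and $\Gamma\Ra v_j$
  consist of $k$-sequents, so $(*)$ gives them a common label
  $\delta=\pi(\eta+\zeta)$, with $\W_{k-1}<\delta<\W_k$. By
  Lemma~\ref{lem-subst},
  \[ (2^n+4,X\cup\{\delta\})\vdash^{\delta+\beta}\Gamma,\vec v\Ra t \]
  with rank at most $(k,1)$. Now $\delta+\beta<\alpha$, since this sum
  is either below $\W_k$ or equal to $\beta$. Apply $(*)$ with
  $\eta'=\eta+\zeta$, and then cut $\vec v$. The controls fit since
  $2^n+7\le2^{n+3}$.
\end{enumerate}
\end{proof}

At rank $(0,1)$, a number can be read off. Let $e(n)=2_{n+2}+\kappa$
and, for countable $\alpha=\w\delta+i$ with $i<\w$, let $E_\alpha$ be
the $4^{i+1}$-th iterate of $F_{4+\delta}$.

\begin{lem}[Bounding]\label{lem-bound}
  Let $(n,X)\vdash^\alpha\Gamma\Ra t$ with rank at most $(0,1)$, where
  $\alpha$ is countable and all terms of the sequent are basic. If
  $p\ge e(n)$ and $p\ge\|w\|$ for all $w\in\Gamma$, then
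  $\|t\|\le E_\alpha(p)$.
\end{lem}

\begin{proof}
  By induction on $\alpha=\w\delta+i$. Let $G$ be the $4^i$-th iterate
  of $F_{4+\delta}$, so that $E_\alpha=G^4$. For $q\ge p$, the number
  $G(q)\ge F_4(q)$ is at least $e(2q)$ and at least $\kappa(1+q)$.

  If $\alpha'=\w\delta'+i'<\alpha$, $N\alpha'\le2_{n'}$ and
  $q\ge e(n')$, then $E_{\alpha'}(q)\le G(q)$. This is clear if
  $\delta'=\delta$. Otherwise $4^{i'+1}\le q$ and $N(4+\delta')\le q$,
  whence $E_{\alpha'}(q)\le F_{4+\delta'}^q(q)\le F_{4+\delta}(q)$.

  All premises contain only basic terms. For a premise $\Gamma\Ra u$
  with control $(2^n,X)$, the induction hypothesis with $G(p)$ in place
  of $p$ gives $\|u\|\le G^2(p)$. This settles (size), and (hyp) is
  trivial. For (cut) and $(\W_0)$, it bounds the cut terms or the term
  of the major premise; in particular the minor premise exists. The
  remaining premise then satisfies the assumptions with $G^3(p)$ in
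  place of $p$. Hence $\|t\|\le G^4(p)$.
\end{proof}

\begin{thm}[Bounded strong normalization]\label{th-upper}
  Let $R$ be a system of rank $(\nu,m)$. Then $\ra_R\cup\ra_{\beta\eta}$
  is strongly normalizing, and there is $\alpha<\tau(\nu,m)$ such that
  $\dc_R(M)\le F_\alpha(M)$ for all large $M$. If $R$ is a multiset
  system, one can take $\alpha<\tau(\nu,m-1)$.
\end{thm}

\begin{proof}
  Let $r=m-1+\iota$, $\tau_\nu=\W[r]$ and $\tau_{k-1}=\vt_k\tau_k$. We
  transform the derivation of $\Ra\dn t$ given by Lemma~\ref{lem-main}.
  The successive labels will not depend on $t$, and the first component
  of the control will be $F_4(M)$ plus a constant.

  For $k=\nu,\ldots,0$, we obtain a derivation of rank at most $(k,1)$
  whose label is below $\tau_k$ and whose control set consists of
  $k$-plain ordinals. For $k=\nu$, apply Lemma~\ref{lem-order} $m-1$
  times. To pass from $k$ to $k-1$, apply Lemma~\ref{lem-level} with
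  $\eta=0$. The ordinal $\lambda+\w^{1+\xi}$ is $k$-plain, and is below
  $\tau_k$ since $\tau_k$ is a multiple of $\W_k$. By (\ref{eq-theta}),
  the new label is below $\tau_{k-1}$. The remaining cuts and $\W$-rules
  have level less than $k$. As $\cS$ is finite, a fixed number of uses
  of Lemma~\ref{lem-order} brings the rank down to $(k-1,1)$. The label
  stays below $\tau_{k-1}$, which is an $\varepsilon$-number above
  $\W_{k-1}$.

  Let $\w\delta+i<\tau_0$ be the last label. By Lemma~\ref{lem-bound},
  for large $M$,
  \[ \|t\|\le E_{\w\delta+i}(F_4^2(M))\le F_{4+\delta}^M(M)
     \le F_{4+\delta+1}(M). \]
  Finally $4+\delta+1<\tau(\nu,r)$. This includes the case $\nu=r=0$,
  where $\tau_0=\w^2$ and $\delta$ is finite.
\end{proof}


\section{Examples and Optimality}
\label{sec-lower}

After a few examples, we construct systems showing that none of the
ordinals of Theorem~\ref{th-upper} can be lowered.

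\subsection{Some ranks}

Symbols whose argument types are all basic give rank $(0,1)$, provided
that all sorts are basic. Reductions are then bounded by a primitive
recursive function for multiset statuses, and by a multiply recursive
one in general. This holds even if the right-hand sides and the initial
term contain $\beta$-redexes of arbitrary types. The usual definitions
of $\mi{map}$ and $\mi{foldl}$ on lists of natural numbers form a
multiset system of rank $(0,2)$, and the bound for this whole class is
again multiply recursive.

The addition of Brouwer's ordinals, with the rule
\[ x+\mi{lim}(F)~\ra~\mi{lim}(\lambda n.\,x+(F~n)), \]
is a multiset system of rank $(1,1)$. For a non-strictly positive
example, take a sort $\mt{cont}$ with constructors $D:\mt{cont}$ and
$C:((\mt{cont}\ra\mt{nat})\ra\mt{nat})\ra\mt{cont}$. Its recursor with
values in $\mt{nat}$ has the rule
\[ \mi{rec}(\vec Z,C(x))~\ra~
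   (Z_C~x~\lambda y.(x~\lambda z.(y~\mi{rec}(\vec Z,z)))), \]
and gives a multiset system of rank $(1,4)$. A particular system may of
course be much cheaper than the worst one of its class.

\subsection{Tree classes}

Fix $(\nu,m)$ and one of the two classes, arbitrary systems or multiset
systems. Put $r=m$ for the first and $r=m-1$ for the second. We use
strictly positive sorts $O_0,\ldots,O_\nu$, where $O_k$ has the
constructors
\[ 0:O_k,\qquad\mi{lim}:(O_0\ra\ldots\ra O_{k-1}\ra O_k)\ra O_k. \]
Thus $O_k$ has level $k$. The sort $O_0$ is that of the natural numbers,
and we also write $s$ for its constructor $\mi{lim}$.

We interpret $O_k$ by the set of well-founded trees that these
constructors generate, and $\ra$ by the full function space. An element
is {\em definable} if it is the value of a closed term in an orthogonal
system of the chosen class, of rank at most $(\nu,m)$, whose
non-constructor symbols are defined by exhaustive constructor patterns.
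The equations below are to be read from left to right as such rules.
Unless a status is stated, each recursion is on a single argument. Note
that the rank restricts the symbols only, and not the $\lambda$-terms
built from them.

\begin{defn}[Realizers]
  By induction on $k$ and on $a\in O_k$, we define $\alpha\rz a$ for
  $\alpha<\W_k$. A non-empty tuple $(y_0,\ldots,y_{k-1})$ {\em covers}
  $\beta$ if $N\beta\le y_0$ and $K_j\beta\rz y_j$ for $1\le j<k$. The
  empty tuple covers every ordinal. Then $\alpha\rz a$ means that,
  whenever $\beta<\alpha$ and $\vec y=(y_0,\ldots,y_{k-1})$ covers
  $\beta$, the tree $a$ has the form $\mi{lim}(G)$ and
  $\beta\rz(G~\vec y)$.
\end{defn}

For $k=0$ this is just $\alpha\le a$. Every tree realizes $0$, and a
realizer of $\alpha$ realizes all smaller ordinals. A cover of $\beta$
covers $0$, as well as the exponents, segments and quotients mentioned
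in Subsection~\ref{sec-ordinals}.

\begin{lem}[Arithmetic]\label{lem-arith}
  There are definable $\mi{add}$, $\mi{up}$ and, for $k\ge1$,
  $\mi{next}$ and $w_k$, with values in $O_k$, such that:
\begin{enumerate}
\item $\alpha\rz a$ and $\beta\rz b$ imply
  $\alpha+\beta\rz\mi{add}(a,b)$;
\item $\alpha\rz a$ implies $\w^{\alpha+1}\rz\mi{next}(a)$;
\item if $(x_0,\ldots,x_k)$ covers $\beta<\W_k$, then
  $\beta\rz\mi{up}(\vec x)$;
\item $\W_{k-1}\rz w_k$. Hence every $k$-plain ordinal has a definable
  cover $(x_0,\ldots,x_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $\mi{add}(a,0)=a$ and
  $\mi{add}(a,\mi{lim}(G))=\mi{lim}(\lambda\vec y.\mi{add}(a,(G~\vec y)))$.
  If $\vec y$ covers $\delta<\alpha+\beta$, then either $\delta<\alpha$,
  or $\delta=\alpha+\beta'$ with $\beta'<\beta$ covered by $\vec y$. We
  conclude by induction on $b$. In particular, $\mi{add}(a,b)$ realizes
  whatever $a$ or $b$ realizes.

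  (2) Let $1=\mi{lim}(\lambda\vec y.0)$, and let $\mi{mul}(a,c)$ be the
  sum of $c$ copies of $a$, for $c\in O_0$. Let $\mi{exp}(0)=1$ and
  \[ \mi{exp}(\mi{lim}(G))=
     \mi{lim}(\lambda\vec y.\mi{mul}(\mi{exp}(G~\vec y),y_0)). \]
  If $\vec y$ covers $\delta$ and $0<\delta<\w^\alpha$, it covers the
  leading exponent $\beta<\alpha$ of $\delta$, and
  $\delta\le\w^\beta y_0$. By induction on $a$, we get
  $\w^\alpha\rz\mi{exp}(a)$. Put $\mi{next}(a)=\mi{exp}(\mi{add}(a,1))$.

  (3) For $k=0$ take $x_0$. Otherwise take $\mi{next}^{x_0}(x_k)$, and
  use induction on $N\beta$. Either $\beta\le K_k\beta$, or
  $\beta<\w^{\beta_1+1}$ where its leading exponent $\beta_1$ has a
  smaller norm.

  (4) Define $\mi{emb}:O_{k-1}\ra O_k$ by $\mi{emb}(0)=0$ and
  $\mi{emb}(\mi{lim}(G))=\mi{lim}(\lambda\vec y.\mi{emb}(G~y_0\ldots
  y_{k-2}))$. By induction on $a$, the tree $\mi{emb}(a)$ realizes
  whatever $a$ realizes. Take
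  $w_k=\mi{lim}(\lambda\vec y.\mi{emb}(\mi{up}(\vec y)))$.
\end{proof}

\subsection{Functionals for the collapsing functions}

Let $D^k=O_0\ra\ldots\ra O_k\ra O_k$. Let $D_1=D^\nu$ and
$D_{i+1}=O_0\ra\ldots\ra O_\nu\ra D_i\ra D_i$. The type $D^k$ has rank
$(k,2)$, and $D_i$ has rank $(\nu,i+1)$.

\begin{defn}[Handling an ordinal]
  An element $G$ of one of these types {\em handles} $\beta$ if, for
  every $\vec x$ covering $\beta$:
\begin{itemize}
\item in $D^0$: $F_\beta(x_0)\le(G~x_0)$;
\item in $D^k$, $k\ge1$: $\vt_k\beta\rz(G~\vec x)$;
\item in $D_{i+1}$: if $\gamma\ge1$ and $H\in D_i$ is good below
  $\gamma$, then $(G~\vec x~H)$ is good below $\gamma+\w^\beta$.
\end{itemize}
  Here {\em good below $\gamma$} means handling all ordinals below
  $\gamma$.
\end{defn}

The last clause is Gentzen's jump. On each of these types we define
$\Step(G)=A(J_G)$, where
\[ J_G(0,\vec y,b)=b,\qquad
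   J_G(s(c),\vec y,b)=B(G,\vec y,J_G(c,\vec y,b)), \]
and $A$ and $B$ abbreviate the following terms:
\begin{center}
\begin{tabular}{l|l|l}
 & $B(G,\vec y,b)$ & $A(J)$\\\hline
$D^0$ & $(G~b)$ & $\lambda x.\mi{add}(s(x),J(x,x))$\\
$D^k$, $k\ge1$ & $\mi{add}((G~\vec y~b),\mi{next}(b))$
  & $\lambda\vec x.\mi{lim}(\lambda\vec y.J(y_0,\vec y,x_k))$\\
$D_{i+1}$ & $(G~\vec y~b)$
  & $\lambda\vec xH\vec y.(J(s(y_0),\vec y,H)~\vec y)$
\end{tabular}
\end{center}
The tuple $\vec y$ has length $0$, $k$ and $\nu+1$ respectively. Making
$G$ an argument of $J$, we see that $\Step$ is definable on $D^k$ for
$k<\nu$, and on $D_i$ for $i<m$. For a fixed definable $G\in D_1$, the
element $\Step(G)$ is always definable, since the argument types of
$J_G$ are sorts.

\begin{lem}[Progression]\label{lem-step}
\hfill
\begin{enumerate}
\item Let $k\ge1$, let $G\in D^k$ be good below $\lambda\le\alpha$, and
  let $\vec y=(y_0,\ldots,y_{k-1})$. Assume that $b$ realizes
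  $K_k\alpha$, as well as $\vt_k\beta$ for each $\beta$ covered by
  $\vec y$ with $\lambda\le\beta<\alpha$. If $\vec y$ covers
  $\gamma<\vt_k\alpha$ and $c\ge N\gamma$, then
  $\gamma\rz J_G(c,\vec y,b)$.
\item If $G$ is good below $\alpha$, then $\Step(G)$ is good below
  $\alpha+1$. In $D_{i+1}$ we assume $\alpha\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
  (1) By induction on $N\gamma$. Each iterate realizes whatever the
  previous one realizes, which settles the case $\gamma\le K_k\alpha$.
  Assume $\gamma>K_k\alpha$, and let $b'=J_G(c-1,\vec y,b)$. If $\gamma$
  is not an $\varepsilon$-number, $b'$ realizes its leading exponent by
  induction hypothesis, so $\gamma\rz\mi{next}(b')$.

  Otherwise $\gamma=\vt_k\beta$, where $\vec y$ covers $\beta$, and
  $\beta<\alpha$ by (\ref{eq-conv}). If $\beta\ge\lambda$, then
  $\gamma\rz b$. Suppose $\beta<\lambda$. The ordinal $K_k\beta<\gamma$
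  either is $\W_{k-1}$, or is covered by $\vec y$ and has a smaller norm
  than $\gamma$. In both cases $K_k\beta\rz b'$. Hence $(\vec y,b')$
  covers $\beta$, and $\gamma\rz(G~\vec y~b')$.

  (2) In $D^k$, $k\ge1$, apply (1) with $\lambda=\alpha$, and likewise
  for each smaller ordinal. In $D^0$, if $\beta<\alpha$ and
  $N\beta\le x$, then $F_\beta^c(x)\le G^c(x)$ by induction on $c$. In
  $D_{i+1}$, let $H$ be good below $\gamma$, and let $\vec y$ cover
  $\delta<\gamma+\w^\alpha$. There is $\beta<\alpha$ covered by $\vec y$
  with $\delta<\gamma+\w^\beta(y_0+1)$: take $0$ if $\delta\le\gamma$,
  and otherwise the leading exponent of $\delta'$, where
  $\delta=\gamma+\delta'$. Then $J_G(s(y_0),\vec y,H)$ handles $\delta$,
  so its value at $\vec y$ is as required.
\end{proof}

In particular, $Z_1=\Step(\lambda\vec x.0)$ and
$Z_{i+1}=\lambda\vec xH.\Step(H)$ handle $0$, and $Z_i\in D_i$ is
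definable for $i\le m$. In the next proof, $\vec x$ stands for
$(x_0,\ldots,x_\nu)$ and $\vec x'$ for $(x_0,\ldots,x_{\nu-1})$.

\begin{lem}[Highest level]\label{lem-top}
  Let $\alpha<\W[r]$, with $\alpha<\w$ if $\nu=r=0$. Some definable
  element of $D_1$ is good below $\alpha$.
\end{lem}

\begin{proof}
  Assume first $r\ge1$. If $G\in D_{i+1}$ handles a plain ordinal
  $\beta$, and $\vec x$ is a definable cover of $\beta$, then
  $(G~\vec x~Z_i)$ is good below $\w^\beta$. Using this $r-1$ times, we
  see that it suffices to define, for each $j<\w$, an element of $D_r$
  which is good below $\W^j$.

  {\em Arbitrary statuses, $r=m$.} No symbol may take an argument in
  $D_r$, so we merge $J$ into a lexicographic recursion. Let $I$ be a
  symbol with status $(\{1\},\ldots,\{j+2\})$, and let
  $\vec a=(a_0,\ldots,a_j)$ range over $O_\nu$. Let $L(\vec a)$
  abbreviate $A(\lambda c\vec yb.I(\vec a,c,\vec y,b))$. The rules are
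  \[ I(\vec a,0,\vec y,b)=b,\qquad
     I(\vec a,s(c),\vec y,b)=B(P(\vec a),\vec y,I(\vec a,c,\vec y,b)). \]
  The second is written once for each of the following patterns, with
  $P(0,\ldots,0)$ standing for $Z_r$, and
  $P(a_0,\ldots,a_{i-1},\mi{lim}(G),0,\ldots,0)$ for
  \[ \lambda\vec x.\big(L(a_0,\ldots,a_{i-1},(G~\vec x'),
     \mi{up}(\vec x),\ldots,\mi{up}(\vec x))~\vec x\big). \]
  These rules follow the schema. The argument $b$ has type $O_\nu$ or
  $D_{r-1}$, so the rank is at most $(\nu,m)$. By construction,
  $L(\vec a)=\Step(P(\vec a))$.

  We show by lexicographic induction on $\vec a$ that $L(\vec a)$ is
  good below $\beta+1$ whenever $\beta=\W^j\beta_0+\ldots+\beta_j$ and
  $\beta_i\rz a_i$ for all $i$. By Lemma~\ref{lem-step}.2, it suffices
  that $P(\vec a)$ handle $0$ and every $\delta<\beta$. It handles $0$
  by induction hypothesis or by the choice of $Z_r$. Let $\vec x$ cover
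  $\delta<\beta$, and let $i'$ be the first index at which the
  coefficients of $\delta$ and $\beta$ differ. Then $\vec x'$ covers
  $\delta_{i'}<\beta_{i'}$, so $a_{i'}\ne0$. Hence $\vec a$ has the
  second pattern, with $i\ge i'$. If $i=i'$, the new arguments of $L$
  realize the coefficients of $\delta$. If $i>i'$, they realize
  $(\beta_0,\ldots,\beta_{i-1},0,\ldots,0)$, the coefficients of an
  ordinal above $\delta$. In both cases the induction hypothesis
  applies. The required element is $L(1,0,\ldots,0)$.

  {\em Multiset statuses, $r=m-1\ge1$.} Symbols may now take an argument
  $H\in D_r$. Let $V_0(H)=\Step(H)$ and
  \begin{align*}
    Q_j(0,H)&=H,\\
    Q_j(\mi{lim}(G),H)&=\lambda\vec x.(V_j(Q_j((G~\vec x'),H))~\vec x),\\
    V_{j+1}(H)&=\lambda\vec x.(V_j(Q_j(\mi{up}(\vec x),H))~\vec x).
  \end{align*}
  Let $H$ be good below $\gamma\ge1$. We claim that $V_j(H)$ is good
  below $\gamma+\W^j$, and that $Q_j(a,H)$ is good below
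  $\gamma+\W^j\beta$ if $\beta\rz a$. Indeed, let $\vec x$ cover
  $\delta<\gamma+\W^j\beta$, where $\beta\le\W$. Either $\delta<\gamma$,
  and we put $\beta'=0$, or $\delta=\gamma+\W^j\beta'+\delta'$ with
  $\delta'<\W^j$ and $\beta'<\beta$ covered by $\vec x$. If
  $\beta\rz0$, only the first case can occur. The ordinal $\beta'$ is
  realized by $\mi{up}(\vec x)$, and by $(G~\vec x')$ if
  $\beta\rz\mi{lim}(G)$. The claim follows by induction on $j$ and on
  $a$. The required element is $V_j(Z_r)$.

  {\em Multiset statuses, $r=0$.} If $\nu=0$, apply $\Step$ finitely
  many times to $Z_1$. If $\nu\ge1$, we define $G_j\in D_1$ good below
  $\lambda=\W j$, starting from $G_0=\lambda\vec x.0$. Given $G_j$, let
  \begin{align*}
    Q(0)&=\mi{lim}(\lambda\vec y.J_{G_j}(y_0,\vec y,w_\nu)),\\
    Q(\mi{lim}(G))&=\mi{lim}(\lambda\vec y.J_{G_j}(y_0,\vec y,
      \mi{add}(\mi{add}(w_\nu,\mi{lim}(G)),Q(G~\vec y)))).
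  \end{align*}
  Then $\beta\rz a$ implies $\vt_\nu(\lambda+\beta)\rz Q(a)$. This
  follows by induction on $a$ from Lemma~\ref{lem-step}.1 with
  $\alpha=\lambda+\beta$, since $K_\nu\alpha\le\W_{\nu-1}+\beta$. We
  take $G_{j+1}=\lambda\vec x.\mi{add}((G_j~\vec x),Q(\mi{up}(\vec x)))$.
\end{proof}

\begin{thm}[Optimality]\label{th-lower}
  Let $\nu\ge0$ and $m\ge1$. For every $\alpha<\tau(\nu,m)$, there is an
  orthogonal system $R$ of rank $(\nu,m)$ over strictly positive types,
  all of whose rules follow the General Schema, such that
  $\dc_R(M)\ge F_\alpha(M)$ for all large $M$. If
  $\alpha<\tau(\nu,m-1)$, then $R$ can be chosen to be a multiset
  system.
\end{thm}

\begin{proof}
  Let $\tau_\nu=\W[r]$ and $\tau_{k-1}=\vt_k\tau_k$ as before. Suppose
  that $\tau_k$ is the limit of an increasing sequence of $k$-plain
  ordinals $\delta_i$, with $k\ge1$. By (\ref{eq-theta}), the
  $\vt_k\delta_i$ increase to an $\varepsilon$-number
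  $\gamma\le\tau_{k-1}$. If $\beta<\tau_k$ and $K_k\beta<\gamma$, then
  $\vt_k\beta<\vt_k\delta_i$ for large $i$. Since also
  $K_k\tau_k=\W_{k-1}<\gamma$, we get $\gamma=\tau_{k-1}$. As $\W[r]$ is
  a limit of plain ordinals, there is therefore a plain
  $\delta_\nu<\W[r]$, finite if $\nu=r=0$, such that the ordinals
  $\delta_{k-1}=\vt_k\delta_k$ end with $\delta_0\ge\alpha$.

  We show that $\delta_k$ is handled by a definable $G_k\in D^k$, for
  $k=\nu,\ldots,0$. For $k=\nu$, this is Lemma~\ref{lem-top}. Let
  $k\ge1$. As $\delta_k$ is $k$-plain, it has a definable cover, at
  which $G_k$ yields a definable $a$ with $\delta_{k-1}\rz a$. Define
  $\mi{col}:O_k\ra D^{k-1}$ by
  \[ \mi{col}(0)=\Step(\lambda\vec y.0),\qquad
     \mi{col}(\mi{lim}(G))=
     \Step(\lambda\vec y.(\mi{col}(G~\vec y)~\vec y)). \]
  If $\beta\rz a$, then by induction on $a$ the argument of $\Step$ is
  good below $\beta$, so $\mi{col}(a)$ handles $\beta$ by
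  Lemma~\ref{lem-step}.2. We take $G_{k-1}=\mi{col}(a)$.

  Thus $(G_0~n)\ge F_\alpha(n)$ for all large $n$. Let $R$ consist of
  the rules used, together with $d(0)\ra0$ and $d(s(x))\ra d(x)$ on
  $O_0$. If needed, add a symbol with constant value $0$ to make the
  rank exactly $(\nu,m)$. By Theorem~\ref{th-upper}, $R$ terminates. Its
  definitions are exhaustive and reduction preserves values, so every
  closed term of type $O_0$ reduces to the numeral of its value. The
  term
  \[ ((\lambda x.d(G_0~\mi{add}(x,x)))~s^n(0)) \]
  therefore has a reduction of length at least $F_\alpha(2n)$, for large
  $n$. Its weight is $M=n+c$ for a constant $c$, and $2n\ge M$ for large
  $n$.
\end{proof}


\section{Conclusion}
\label{sec-conclusion}

We have strengthened the normalization theorem of \cite{BJO}, for finite
systems, in the following respects:

\begin{enumerate}
\item Strong normalization is replaced by an explicit bound on all
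  reductions. A single function serves for the terms of all types, and
  its place in the fast-growing hierarchy is bounded in terms of the
  signature and the statuses alone.

\item The bound is optimal for every level, every order and both kinds
  of status. In particular, lexicographic comparisons are worth exactly
  one order.

\item The result covers all positive inductive types with their
  recursors. At a given rank, neither non-strict positivity nor
  non-linear or overlapping left-hand sides raise the ordinal, since the
  lower bounds use none of them.
\end{enumerate}

Finiteness cannot be dropped from a bound on lengths: with the rules
$a\ra s^n(0)$ for all $n$, the term $d(a)$ has reductions of unbounded
length. Two extensions are not treated here. The first is matching
modulo $\beta\eta$ or modulo equations, for which termination criteria
are given in \cite{B16}. The second is the passage to polymorphic and
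dependent types, where the types of the symbols no longer generate a
finite set $\cS$.


\end{document}
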